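# A short proof of the non-null central limit theorem for distance covariance in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Shen proved that the unbiased sample distance covariance of two dependent vectors in $\mathbb R^p$ and $\mathbb R^q$, once standardized, is within Kolmogorov distance $C(n\wedge p\wedge q)^{-1/6}$ of the normal law. We give a short, elementary proof. It uses one assumption fewer and gives the exponent $1/4$ in Kolmogorov distance and $1/2$ in Wasserstein distance.

## 1. The theorem

Let $W=(X,Y)=\Sigma^{1/2}Z\in\mathbb R^p\times\mathbb R^q$, where $\Sigma^{1/2}$ is the positive definite square root of
$$\Sigma=\begin{pmatrix}\Sigma_X&\Gamma\\ \Gamma^\top&\Sigma_Y\end{pmatrix}.$$

**Assumption.** The spectrum of $\Sigma$ lies in $[1/M,M]$. The coordinates $Z_k$ are i.i.d. and symmetric, have variance one and a density, and satisfy the Poincaré inequality $\operatorname{Var}f(Z_1)\le c_*\mathbb E f'(Z_1)^2$ for absolutely continuous $f$.

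Let $W_i=(X_i,Y_i)$, $1\le i\le n$, be independent copies of $W$, with $n\ge4$. Put $A_{ij}=|X_i-X_j|$ and $B_{ij}=|Y_i-Y_j|$. The squared distance covariance [SRB] and its unbiased estimator [SR14] are
$$\theta=\mathbb E[A_{12}B_{12}-2A_{12}B_{13}+A_{12}B_{34}],\qquad D_n=\frac1{n(n-3)}\sum_{i\ne j}A^*_{ij}B^*_{ij}.$$
Here $A^*_{ij}=A_{ij}-\frac{A_{i\cdot}+A_{j\cdot}}{n-2}+\frac{A_{\cdot\cdot}}{(n-1)(n-2)}$, a dot denotes summation, and $B^*$ is defined likewise.

Set
$$s=\|\Gamma\|_F,\quad \tau_X^2=2\operatorname{tr}\Sigma_X,\quad \tau_Y^2=2\operatorname{tr}\Sigma_Y,\quad \alpha=\frac{s^2}{2\tau_X^2},\quad \beta=\frac{s^2}{2\tau_Y^2},$$
$$g(W)=X^\top\Gamma Y-s^2-\alpha(|X|^2-\operatorname{tr}\Sigma_X)-\beta(|Y|^2-\operatorname{tr}\Sigma_Y).$$
The explicit normalization $\bar\sigma_n$ is given by
$$\nu_1=\mathbb Eg(W)^2,\quad \nu_2=\|\Sigma_X\|_F^2\|\Sigma_Y\|_F^2+s^4,\quad \sigma^2=\frac{4\nu_1}{n}+\frac{2\nu_2}{n(n-1)},\quad \bar\sigma_n=\frac{\sigma}{\tau_X\tau_Y}.$$

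Write $\mathcal N$ for a standard normal variable, and $d_W$, $d_K$ for the 1-Wasserstein and Kolmogorov distances. As in [HS], $0/0=0$.

**Theorem.** *Let $N=n\wedge p\wedge q$, and let $\sigma_n$ be either $(\operatorname{Var}D_n)^{1/2}$ or $\bar\sigma_n$. There is a constant $C$, depending only on $M$ and the law of $Z_1$, such that*
$$d_W\Big(\frac{D_n-\theta}{\sigma_n},\mathcal N\Big)\le \frac{C}{N^{1/2}},\qquad d_K\Big(\frac{D_n-\theta}{\sigma_n},\mathcal N\Big)\le \frac{C}{N^{1/4}}.$$

### Previous results

For independent $X$ and $Y$, high-dimensional limit theorems were proved in [SR13], [ZZYS] and [GFLS]. The non-null result is the main theorem of Han and Shen [HS, Theorem 2.2]. They obtain $d_K\le CN^{-1/6}$ for both normalizations, assuming in addition that the density of $Z_1$ is bounded near zero. We know of no other proof.

Our $\bar\sigma_n$ is the quantity computed in their proof. The expanded formula printed in their statement omits a factor 2 in three kurtosis terms. Section 6.1 shows that this misprint must be corrected for the statement to hold.

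Normal approximation of U-statistics is well understood in general [H, DP, HLDG], but those results leave the main difficulty untouched. Since $n$ is unrestricted, the linear part of $D_n$ can dominate however small $s>0$ is. That part must therefore be computed with an error that is small *relative to $s$*, uniformly in $p/q$.

Han and Shen do this with a fourth-order Taylor expansion, inverse moments of distances, and an interpolation that differentiates matrix square roots and exponentials. They then apply Chatterjee's normal approximation theorem through a long case-by-case variance analysis. The argument occupies Sections 6–11 and Appendices A–E of [HS].

### What is new

We keep the Hoeffding decomposition and the function $g$, which Han and Shen identified. Three observations replace their residual analysis.

1. Completing the square shows that the doubly centered distance is, up to scale, exactly an inner product plus a remainder of order one. No Taylor expansion of the distance and no inverse moments are needed.
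2. One integration by parts, using a Stein kernel, produces the correction terms in $g$ together with their error bound.
3. The off-diagonal block of $\Sigma^{1/2}$ has Frobenius norm at most $Cs$. The Poincaré inequality then decouples the two remainders.

The remaining U-statistic estimates, including those needed for Stein's method, rest on one orthogonality lemma. No result of [HS] is used.

### Standard facts used

**(F1)** The Poincaré inequality implies that all moments are finite. It also tensorizes: $\operatorname{Var}f(Z)\le c_*\mathbb E|\nabla f(Z)|^2$ for locally Lipschitz $f\in L^2$, in any dimension [BGL, §§4.3–4.4].

**(F2)** Let $Z$ have i.i.d. coordinates with mean zero, variance one and all moments finite. Then $\|Z^\top LZ-\operatorname{tr}L\|_k\le C_k\|L\|_F$ for every square matrix $L$ and every $k<\infty$. Here $\|\cdot\|_k$ is the $L^k$ norm, and $C_k$ depends only on $k$ and the law of $Z_1$ ([W]; [BS, Lemma B.26]).

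**(F3)** Stein's bound states that $d_W(U,\mathcal N)\le\sup_f|\mathbb E[f'(U)-Uf(U)]|$, where $f$ ranges over bounded functions with $|f'|\le1$ and $f'$ 2-Lipschitz. Also $d_K(U,\mathcal N)\le d_W(U,\mathcal N)^{1/2}$ [R, Theorem 3.1 and Proposition 1.2].

## 2. Preliminaries

Constants in $\lesssim$ and $\asymp$ depend only on $M$ and the law of $Z_1$. For a random scalar or vector $\Theta$ and a number $a\ge0$, we write
$$\Theta=O(a)\quad\text{if}\quad \|\Theta\|_k\le C_ka\ \text{ for every }k<\infty,$$
where $C_k$ depends only on $k$, $M$ and the law of $Z_1$. By the inequalities of Minkowski, Hölder and Jensen, such bounds can be added, multiplied and passed through conditional expectations.

Let $W'=(X',Y')=\Sigma^{1/2}Z'$ be an independent copy of $W$, and let $\mathbb E'=\mathbb E[\,\cdot\mid W]$. Put $m=p\wedge q$. The spectral assumption gives
$$\tau_X^2\asymp\|\Sigma_X\|_F^2\asymp p,\qquad \tau_Y^2\asymp\|\Sigma_Y\|_F^2\asymp q,\qquad s^2\le M^2m.$$

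For the stacked vector $\mathbf W=(W,W')$ and any deterministic matrix $L$ of suitable size, (F2) gives
$$\mathbf W^\top L\mathbf W-\mathbb E\,\mathbf W^\top L\mathbf W=O(\|L\|_F),\qquad L\mathbf W=O(\|L\|_F).\tag{1}$$
The second bound follows from the first applied to $L^\top L$. For example, $X\cdot X'=O(\sqrt p)$, $X^\top\Gamma Y=s^2+O(s)$, $X^\top\Gamma Y'=O(s)$ and $\Gamma Y=O(s)$.

**The size of $\sigma$.** This short step follows [HS]. We have $g(W)=Z^\top GZ-\operatorname{tr}G$, where
$$G=\Sigma^{1/2}\begin{pmatrix}-\alpha I_p&\Gamma/2\\ \Gamma^\top/2&-\beta I_q\end{pmatrix}\Sigma^{1/2}.$$
Since $Z_1$ has a density, $\operatorname{Var}(Z_1^2)>0$. Hence
$$\nu_1=2\sum_{k\ne l}G_{kl}^2+\operatorname{Var}(Z_1^2)\sum_kG_{kk}^2\asymp\|G\|_F^2\asymp s^2+\alpha^2p+\beta^2q\asymp s^2.$$
Therefore
$$g(W)=O(s),\qquad \sigma\asymp\frac{s}{\sqrt n}+\frac{\sqrt{pq}}{n}.\tag{2}$$

**The square root of $\Sigma$.** Split $Z=(\xi,\eta)\in\mathbb R^p\times\mathbb R^q$ and write
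$$\Sigma^{1/2}=\begin{pmatrix}P&Q\\Q^\top&R\end{pmatrix},\qquad X=P\xi+Q\eta,\qquad Y=Q^\top\xi+R\eta.$$
Then $\Gamma=PQ+QR$, and $P,R\succeq M^{-1/2}I$. Thus
$$s\|Q\|_F\ge\operatorname{tr}(Q^\top\Gamma)=\operatorname{tr}(Q^\top PQ)+\operatorname{tr}(QRQ^\top)\ge2M^{-1/2}\|Q\|_F^2,$$
so that
$$\|Q\|_F\lesssim s.\tag{3}$$

Let $(a_k,b_k)$ be the $k$th column of $\Sigma^{1/2}$, so that $X=\sum_kZ_ka_k$ and $Y=\sum_kZ_kb_k$. We have $|a_k|^2+|b_k|^2\le M$. The $b_k$ with $k\le p$ are the rows of $Q$, and the $a_k$ with $k>p$ are its columns. Hence $\sum_k|a_k|^2|b_k|^2\le2M\|Q\|_F^2\lesssim s^2$. Applying (1) to each term gives
$$\sum_k|a_k|^2(b_k\cdot Y)^2=O(s^2),\qquad\sum_k(a_k\cdot X)^2(b_k\cdot Y)^2=O(s^2).\tag{4}$$

**Completing the square.** For a symmetric function $K=K(W,W')$, define its double centering
$$K^\circ=K-\mathbb E[K\mid W]-\mathbb E[K\mid W']+\mathbb EK.$$
It has mean zero in each variable. Let $\delta=|X-X'|-\tau_X$. Then
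$$2\tau_X\delta=|X-X'|^2-\tau_X^2-\delta^2,\qquad |\delta|\le\frac{\big||X-X'|^2-\tau_X^2\big|}{\tau_X}=O(1),\tag{5}$$
where the last bound is (1). Double centering the identity gives
$$u:=-\tau_X|X-X'|^\circ=X\cdot X'+r_X,\qquad r_X:=\tfrac12(\delta^2)^\circ=O(1).\tag{6}$$
In the same way, $v:=-\tau_Y|Y-Y'|^\circ=Y\cdot Y'+r_Y$ with $r_Y=O(1)$.

## 3. The linear part

Call $f:\mathbb R\to\mathbb R$ *admissible* if it is locally Lipschitz and $f'$ grows at most polynomially. The function $\omega$ below is a Stein kernel; it equals 1 for Gaussian data. Its construction from a Poincaré inequality follows [CFP].

**Lemma 1.** *Write $z=Z_1$. There is an even function $\omega$ with $\mathbb E\omega(z)=1$ and $\mathbb E[(1+z^2)\omega(z)^2]<\infty$ such that, for all admissible $f$,*
$$\mathbb E[zf(z)]=\mathbb E[\omega(z)f'(z)].$$

*Proof.* We have $|\mathbb E zf(z)|=|\operatorname{Cov}(z,f(z))|\le\sqrt{c_*}\|f'(z)\|_2$. The Riesz representation theorem therefore gives $\omega\in L^2$ satisfying the identity. By symmetry we may replace $\omega$ by its even part. Taking $f(z)=z$ gives $\mathbb E\omega=1$.

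Applying the identity to $zf(z)$ gives
$$\mathbb E[z\omega f']=\mathbb E[(z^2-\omega)f]=\operatorname{Cov}(z^2-\omega,f)\le C\|f'\|_2.$$
Choose $f'=z\omega\mathbf 1\{|z\omega|\le t\}$. The left side is then $\|f'\|_2^2$, so $\|f'\|_2\le C$. Let $t\to\infty$. ∎

**Proposition 2.** $\mathbb E'[uv]=s^2+g(W)+O(s/\sqrt m)$.

*Proof.* By (6),
$$\mathbb E'[uv]=X^\top\Gamma Y+\mathbb E'[r_X\,Y\cdot Y']+\mathbb E'[r_Y\,X\cdot X']+\mathbb E'[r_Xr_Y].$$
Since $X$ and $Y$ play symmetric roles, it suffices to prove
$$\mathbb E'[r_X\,Y\cdot Y']=-\alpha(|X|^2-\operatorname{tr}\Sigma_X)+O(s/\sqrt p),\tag{7}$$
$$\mathbb E'[r_Xr_Y]=O(s/\sqrt m).\tag{8}$$

Almost surely $X\ne X'$. Let $e=(X-X')/|X-X'|$. The function $\delta^2/2$ is locally Lipschitz, and
$$\nabla_{X'}(\delta^2/2)=-\delta e,\qquad \tau_Xe=X-X'-\delta e.\tag{9}$$

*Proof of (7).* The centering terms in $r_X$ contribute nothing. Indeed, by the symmetry of $Z$, each of them is an even function of $Z'$ for fixed $W$, whereas $Y\cdot Y'=\sum_k(b_k\cdot Y)Z_k'$ is odd.

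Apply Lemma 1 in each coordinate $Z_k'$. With $\bar\omega_k=\omega(Z_k')-1$, this gives
$$\mathbb E'[r_X\,Y\cdot Y']=-\mathbb E'[\delta\,e\cdot J],\qquad J=\sum_k\omega(Z'_k)(b_k\cdot Y)a_k=\Gamma Y+\sum_k\bar\omega_k(b_k\cdot Y)a_k.$$
By (9),
$$\tau_X\,\mathbb E'[\delta\,e\cdot J]=s^2\,\mathbb E'\delta+\mathbb E'[\delta(X\cdot J-s^2)]-\mathbb E'[\delta\,X'\cdot J]-\mathbb E'[\delta^2e\cdot J].\tag{10}$$

We show that the last three terms are $O(s)$. The $\bar\omega_k$ are independent and centered, so (1) and (4) give
$$\mathbb E'|J|^2=|\Gamma Y|^2+\mathbb E\bar\omega_1^2\sum_k|a_k|^2(b_k\cdot Y)^2=O(s^2),$$
$$\mathbb E'(X\cdot J-s^2)^2=(X^\top\Gamma Y-s^2)^2+\mathbb E\bar\omega_1^2\sum_k(a_k\cdot X)^2(b_k\cdot Y)^2=O(s^2).$$
Next,
$$X'\cdot J=X'\cdot\Gamma Y+\sum_{k,l}\bar\omega_kZ_l'\,(a_k\cdot a_l)(b_k\cdot Y).$$
The variables $\bar\omega_kZ_l'$ have bounded second moments by Lemma 1. They are also pairwise orthogonal. If two of them have different $l$, their product is odd in a coordinate. If they have the same $l$ and different $k$, one of the two factors $\bar\omega$ is independent of the rest of the product. Since $\sum_l(a_k\cdot a_l)^2=a_k^\top\Sigma_Xa_k\le M|a_k|^2$, we obtain
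$$\mathbb E'(X'\cdot J)^2\lesssim|\Gamma Y|^2+\sum_k|a_k|^2(b_k\cdot Y)^2=O(s^2).$$

As $\delta=O(1)$, Cauchy–Schwarz for $\mathbb E'$ now shows that (10) equals $s^2\mathbb E'\delta+O(s)$. By (5),
$$2\tau_X\mathbb E'\delta=|X|^2-\operatorname{tr}\Sigma_X+O(1).$$
This proves (7), because $s^2/p\lesssim s/\sqrt p$.

*Proof of (8).* Let $\hat r_X=\mathbb E[r_X\mid W,\xi']$ and $\hat r_Y=\mathbb E[r_Y\mid W,\eta']$. Given $W$, these are independent and centered. Hence
$$\mathbb E'[r_Xr_Y]=\mathbb E'[(r_X-\hat r_X)r_Y]+\mathbb E'[\hat r_X(r_Y-\hat r_Y)].\tag{11}$$
By (9), (1) and (3),
$$\tau_XQ^\top e=Q^\top(X-X')-\delta Q^\top e=O(s).$$
Recall that $X'=P\xi'+Q\eta'$. Differentiating $r_X$, with dominated convergence for its centering term, we get
$$\nabla_{\eta'}r_X=-\delta Q^\top e+\mathbb E[\delta Q^\top e\mid W']=O(s/\sqrt p).$$
The Poincaré inequality in $\eta'$ therefore gives
$$\mathbb E'(r_X-\hat r_X)^2\le c_*\mathbb E'|\nabla_{\eta'}r_X|^2=O(s^2/p).$$
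Likewise $\mathbb E'(r_Y-\hat r_Y)^2=O(s^2/q)$. Since $r_Y$ and $\hat r_X$ are $O(1)$, Cauchy–Schwarz in (11) proves (8). ∎

## 4. Reduction to a polynomial

Subscripts on a function now denote evaluation at sample points, as in $g_i=g(W_i)$ and $u_{ij}=u(W_i,W_j)$. Let $\sum^*$ denote summation over ordered tuples of distinct indices in $\{1,\dots,n\}$, and let $(n)_k$ be the number of such $k$-tuples. Let $\mathbb E_1$ denote integration over $W_1$ alone.

**Lemma 3.** *Let $2\le k\le4$. Suppose that $\psi=\psi(W_1,\dots,W_k)\in L^2$ has mean zero in each of $W_2,\dots,W_k$ separately. Then*
$$\Big\|\sum\nolimits^*\psi(W_{i_1},\dots,W_{i_k})\Big\|_2\lesssim n^{k/2}\|\psi\|_2+n^{(k+1)/2}\|\mathbb E_1\psi\|_2.$$

*Proof.* If a function $\chi$ of $j$ variables has mean zero in each, its evaluations on different index sets are orthogonal. Thus $\|\sum^*\chi\|_2\lesssim n^{j/2}\|\chi\|_2$. Apply this to $\psi-\mathbb E_1\psi$ with $j=k$, and to $\mathbb E_1\psi$ with $j=k-1$. Each term of the latter sum is repeated $n-k+1$ times. ∎

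Define
$$h=\big((X\cdot X')(Y\cdot Y')\big)^\circ=\langle XY^\top-\Gamma,\;X'Y'^\top-\Gamma\rangle_F,\qquad T=\frac2n\sum_ig_i+\frac1{(n)_2}\sum\nolimits^*h_{ij}.$$
By (1), $h=O(\sqrt{pq})$.

**Proposition 4.** *The variable $D=\tau_X\tau_Y(D_n-\theta)$ is centered, and $\|D-T\|_2\lesssim\sigma N^{-1/2}$.*

*Proof.* We first derive the known U-statistic form of $D_n$ [SR14, HuS, GFLS]. Consider symmetric arrays indexed by pairs $i\ne j$. For any such array $A$, the array $A^*$ has zero row sums, and $A-A^*$ has the form $(c_i+c_j)$. Arrays of these two kinds are orthogonal. So $A\mapsto A^*$ is an orthogonal projection that annihilates every array $(c_i+c_j)$.

Put $S_2=\sum^*A_{ij}B_{ij}$, $S_3=\sum^*A_{ij}B_{ik}$ and $S_4=\sum^*A_{ij}B_{kl}$. Then
$$\sum\nolimits^*A^*_{ij}B^*_{ij}=\sum\nolimits^*A^*_{ij}B_{ij}=S_2-\frac{2(S_2+S_3)}{n-2}+\frac{2S_2+4S_3+S_4}{(n-1)(n-2)}.$$
Dividing by $n(n-3)$ gives $D_n=S_2/(n)_2-2S_3/(n)_3+S_4/(n)_4$. In particular $\mathbb ED_n=\theta$.

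The arrays $u_{ij}+\tau_XA_{ij}$ and $v_{ij}+\tau_YB_{ij}$ have the form $(c_i+c_j)$. The same identity therefore gives
$$\tau_X\tau_YD_n=\frac{\sum^*u_{ij}v_{ij}}{(n)_2}-2\,\frac{\sum^*u_{ij}v_{ik}}{(n)_3}+\frac{\sum^*u_{ij}v_{kl}}{(n)_4}.\tag{12}$$

The last two terms of (12) are centered, and their kernels are $O(\sqrt{pq})$. Moreover $\mathbb E_1[u_{12}v_{34}]=0$, and by (6),
$$\mathbb E_1[u_{12}v_{13}]=X_2^\top\Gamma Y_3+O(\sqrt{p+q})=O(\sqrt{p+q}).$$
By Lemma 3, these two terms have $L^2$ norm $\lesssim n^{-3/2}\sqrt{pq}+n^{-1}\sqrt{p+q}$.

Let $\ell(W)=\mathbb E'[uv]-\mathbb E[uv]$. The first term of (12), minus its mean, equals
$$\frac2n\sum_i\ell_i+\frac1{(n)_2}\sum\nolimits^*(uv)^\circ_{ij}.$$
By Proposition 2, the centered variable $\ell-g$ is $O(s/\sqrt m)$. By (6), the doubly centered kernel $(uv)^\circ-h$ is $O(\sqrt{p+q})$. Independence and Lemma 3 now give
$$\|D-T\|_2\lesssim\frac{s}{\sqrt{nm}}+\frac{\sqrt{p+q}}n+\frac{\sqrt{pq}}{n^{3/2}}.$$
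Since $p+q\le2pq/m$, the claim follows from (2). ∎

## 5. Normal approximation

Put $\varepsilon=(pq)^{-1/2}$.

**Proposition 5.** *We have $|\mathbb ET^2/\sigma^2-1|\lesssim\varepsilon$ and $d_W(T/\sigma,\mathcal N)\lesssim n^{-1/2}+\varepsilon$.*

*Proof. The variance.* By orthogonality,
$$\mathbb ET^2=\frac{4\nu_1}n+\frac{2\mathbb Eh^2}{(n)_2},\qquad \mathbb Eh^2=\mathbb E[(X\cdot X')^2(Y\cdot Y')^2]-s^4-2\operatorname{Var}(X^\top\Gamma Y).$$
Let $\kappa=\mathbb EZ_1^4-3$. Expanding in the coordinates of $Z'$ gives
$$\mathbb E'[(X\cdot X')^2(Y\cdot Y')^2]=(X^\top\Sigma_XX)(Y^\top\Sigma_YY)+2(X^\top\Gamma Y)^2+\kappa\sum_k(a_k\cdot X)^2(b_k\cdot Y)^2.$$
By (1) and (4), the three terms have expectations $\|\Sigma_X\|_F^2\|\Sigma_Y\|_F^2+O(\sqrt{pq})$, $2s^4+O(s^2)$ and $O(s^2)$. Hence $\mathbb Eh^2=\nu_2+O(\sqrt{pq})$. Since $\nu_2\asymp pq$, the first claim follows.

*An operator bound.* For $\phi=\phi(W)\in L^2$, let $L=\mathbb E[\phi\,(XY^\top-\Gamma)]$. By (1), $\|\langle L,XY^\top-\Gamma\rangle_F\|_2\lesssim\|L\|_F$. Consequently
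$$\|L\|_F^2=\mathbb E[\phi\,\langle L,XY^\top-\Gamma\rangle_F]\lesssim\|\phi\|_2\|L\|_F.$$
As $\mathbb E_1[\phi_1h_{12}]=\langle L,X_2Y_2^\top-\Gamma\rangle_F$, we conclude that $\|\mathbb E_1[\phi_1h_{12}]\|_2\lesssim\|\phi\|_2$.

Normalize by setting $\tilde g=2g/(n\sigma)$ and $\tilde h=2h/((n)_2\sigma)$. By (2),
$$\tilde g=O(n^{-1/2}),\qquad\tilde h=O(n^{-1}),\qquad\|\mathbb E_1[\phi_1\tilde h_{12}]\|_2\lesssim\frac\varepsilon n\|\phi\|_2.\tag{13}$$

*Stein's method.* We use the standard leave-one-out argument. Put
$$H_i=\sum_{j\ne i}\tilde h_{ij},\quad U_i=\tilde g_i+\tfrac12H_i,\quad\Delta_i=\tilde g_i+H_i,\quad U=\frac T\sigma=\sum_iU_i,\quad V=\sum_iU_i\Delta_i.$$
Given $W_i$, the terms of $H_i$ are independent and centered, so $\mathbb EH_i^4\le3n^2\mathbb E\tilde h^4$. Thus $\|U_i\|_4+\|\Delta_i\|_4\lesssim n^{-1/2}$.

The variable $U-\Delta_i$ does not involve $W_i$, and $U_i$ has mean zero in $W_i$. Hence
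$$\mathbb E[Uf(U)]=\sum_i\mathbb E\big[U_i\big(f(U)-f(U-\Delta_i)\big)\big].$$
Taking $f(x)=x$ shows that $\mathbb EV=\mathbb EU^2=1+O(\varepsilon)$. For $f$ as in (F3), we have $|f(U)-f(U-\Delta_i)-\Delta_if'(U)|\le\Delta_i^2$. Therefore
$$d_W(U,\mathcal N)\le\mathbb E|1-V|+\sum_i\mathbb E|U_i|\Delta_i^2\lesssim\varepsilon+(\operatorname{Var}V)^{1/2}+n^{-1/2}.$$

It remains to bound the standard deviation of
$$V=\sum_i\tilde g_i^2+\frac12\sum\nolimits^*\tilde h_{ij}^2+\frac32\sum\nolimits^*\tilde g_i\tilde h_{ij}+\frac12\sum\nolimits^*\tilde h_{ij}\tilde h_{ik}.$$
Terms with disjoint indices are independent. So the first two sums have variances at most $n\mathbb E\tilde g^4$ and $4n^3\mathbb E\tilde h^4$, and both are $\lesssim1/n$.

For the last two sums use Lemma 3 and (13). Take $\phi=\tilde g$ for the third sum, and take $\phi=\tilde h(\cdot,W_3)$, conditionally on $W_3$, for the fourth. This gives
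$$\Big\|\sum\nolimits^*\tilde g_i\tilde h_{ij}\Big\|_2\lesssim n\cdot n^{-3/2}+n^{3/2}\cdot\frac\varepsilon n\cdot n^{-1/2}=n^{-1/2}+\varepsilon,$$
$$\Big\|\sum\nolimits^*\tilde h_{ij}\tilde h_{ik}\Big\|_2\lesssim n^{3/2}\cdot n^{-2}+n^2\cdot\frac\varepsilon n\cdot n^{-1}=n^{-1/2}+\varepsilon.$$
The second claim follows. ∎

**Proof of the Theorem.** We have $(D_n-\theta)/\bar\sigma_n=D/\sigma$. Propositions 4 and 5 give
$$d_W(D/\sigma,\mathcal N)\le\frac{\|D-T\|_2}\sigma+d_W(T/\sigma,\mathcal N)\lesssim N^{-1/2}.$$
They also give $\big|\|D\|_2/\sigma-1\big|\lesssim N^{-1/2}$. The other standardized statistic is $D/\|D\|_2$, and
$$\Big\|\frac D{\|D\|_2}-\frac D\sigma\Big\|_2\le\Big|1-\frac{\|D\|_2}\sigma\Big|\lesssim N^{-1/2}.$$
This proves the Wasserstein bound for both normalizations. The Kolmogorov bound follows from (F3). ∎

## 6. Complements

Neither subsection is needed for the proof above.

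### 6.1. The expanded variance formula

Section 2 shows that $\nu_1=2\|G\|_F^2+\kappa\sum_kG_{kk}^2$. Multiplying out,
$$\begin{aligned}\nu_1={}&\|\Gamma\Gamma^\top\|_F^2+\operatorname{tr}(\Gamma\Sigma_Y\Gamma^\top\Sigma_X)+2\alpha^2\|\Sigma_X\|_F^2+2\beta^2\|\Sigma_Y\|_F^2\\&-4\alpha\operatorname{tr}(\Gamma\Gamma^\top\Sigma_X)-4\beta\operatorname{tr}(\Gamma^\top\Gamma\Sigma_Y)+4\alpha\beta s^2\\&+\kappa\sum_k\big(a_k^\top\Gamma b_k-\alpha|a_k|^2-\beta|b_k|^2\big)^2.\end{aligned}\tag{14}$$
In the notation of [HS], $a_k^\top\Gamma b_k$, $|a_k|^2$ and $|b_k|^2$ are the diagonal entries of $G_{[12]}$, $H_{[11]}$ and $H_{[22]}$.

Formula (14) is the bracket in their $\bar\sigma_{n,1}^2$, with one exception. The cross terms of the last square have coefficients $-2\alpha,-2\beta,2\alpha\beta$, whereas their statement prints $-\alpha,-\beta,\alpha\beta$. Adding up the terms in the proof of their Lemma 9.4 gives (14), so this is a misprint. It has no effect when $\kappa=0$.

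To see that the correction is necessary, take $n=p=q$, $\Sigma_X=\Sigma_Y=I$ and $\Gamma=cI$, with $0<c<1$ fixed. Then $\alpha=\beta=c^2/4$, and $\sigma^2$ converges to a positive constant. Each of the three cross sums equals $pc^2/2$. The printed bracket therefore differs from (14) by $\kappa p(c^4/4-c^6/32)$. If $\kappa\ne0$, as for uniform coordinates, the ratio of the two normalizations does not tend to one. They cannot both give a standard normal limit.

### 6.2. Other kernels

The proof also covers Gaussian and Laplace kernels. More generally, let $f$ be Lipschitz on $[0,\infty)$ and $C^3$ on $(0,\infty)$, with $f'\ne0$ on $[1/M,M]$. Let the bandwidth $\gamma$ satisfy $\rho=\tau_X/\gamma\in[1/M,M]$. Constants may now depend on $f$.

For $i\ne j$, replace $A_{ij}$ by the rescaled kernel $\gamma f(|X_i-X_j|/\gamma)/f'(\rho)$. Then (6) holds with $\delta^2/2$ replaced by $\varphi(|X-X'|)$, where
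$$\varphi(t)=\frac{t^2-\tau_X^2}2-\frac{\tau_X\gamma}{f'(\rho)}\big(f(t/\gamma)-f(\rho)\big).$$
Put $\lambda_X=1-\rho f''(\rho)/f'(\rho)$. We have $\varphi(\tau_X)=0$ and
$$|\varphi'(t)|\lesssim|t-\tau_X|,\qquad|\varphi'(t)-\lambda_X(t-\tau_X)|\lesssim(t-\tau_X)^2/\tau_X.$$
These bounds follow from Taylor's theorem when $|t-\tau_X|\le\tau_X/2$, and from the boundedness of $f'$ otherwise.

Thus $r_X=O(1)$ still holds, and the gradient $-\delta e$ in (9) becomes $-(\lambda_X\delta+O(p^{-1/2}))e$. This multiplies the main term of (7) by $\lambda_X$ and leaves every error bound unchanged. Treating $Y$ in the same way, we obtain the Theorem for these kernels, with $\alpha,\beta$ replaced by $\lambda_X\alpha,\lambda_Y\beta$.

These factors do not appear in the kernel statement [HS, Theorem 2.6]. They are negligible when $s^2=o(m)$, but by (14) they affect the leading order of $\nu_1$ in the example above.
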